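\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newcommand\g{\mathfrak g}
\newcommand\m{\mathfrak m}
\newcommand\y{\mathfrak y}
\newcommand\lk{\mathfrak k}
\newcommand\lL{\mathfrak l}
\newcommand\q{\mathfrak q}
\newcommand\A{\mathcal A}
\newcommand\F{\mathbb F}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Non-Rigid Geometries of Monge Type\\ without Semi-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Anderson, Nie and Nurowski classified the non-rigid gradings of Monge type on simple Lie algebras. We extend their classification to all primitive graded Lie algebras of Monge type, real or complex, by proving that the non-simple ones are never rigid. For Monge systems with constant coefficients we need no hypothesis on the action of the symmetry algebra: the depth of a rigid algebra is 3 or 5, and both values occur. In depth 5 we construct a continuous family of rigid algebras which are solvable and equal to their Tanaka prolongations. Primitivity therefore cannot be omitted from the classification.

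\section{Introduction}

The Hilbert--Cartan equation $\dot z=\ddot y^{\,2}$ has the exceptional Lie algebra $\g_2$ as its symmetry algebra, and Cartan \cite{Cartan} showed that other equations with the same symbol carry a curvature invariant. Anderson, Nie and Nurowski \cite{ANN} determined which under-determined systems of ordinary differential equations of Monge type behave in this way, assuming that the symmetry algebra of the model is simple. Many natural Monge systems fail this assumption. In this paper we {\bf [i]} extend their classification to all primitive algebras; {\bf [ii]} find the exact set of depths in which a Monge system with constant coefficients can be rigid; and {\bf [iii]} show that without primitivity there are rigid algebras which are far from simple.

Throughout, $\F$ is $\mathbb R$ or $\mathbb C$. The following is the definition of \cite{ANN} with semi-simplicity removed.

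\begin{Definition}
A {\bf Monge algebra} of depth $k$ is a finite dimensional graded Lie algebra $\g=\bigoplus_{i\ge -k}\g_i$ over $\F$, with $\g_{-k}\neq0$, such that
{\bf [i]} $\g_{-1}$ generates the symbol $\m=\bigoplus_{i<0}\g_i$;
{\bf [ii]} no non-zero element of $\g_i$, $i\geq 0$, commutes with $\g_{-1}$;
{\bf [iii]} $\g_0$ contains a grading element $E$; and
{\bf [iv]} $\g_{-1}$ contains a given abelian hyperplane $\y\ne0$ with $\dim\g_{-2}=\dim\y$.
\end{Definition}

A 2-cochain $\omega$ on $\m$ with values in $\g$ has weight $w$ if $\omega(\g_i,\g_j)\subset\g_{i+j+w}$. As in \cite{ANN}, we call $\g$ {\bf rigid} if $H^2(\m,\g)_w=0$ for all $w>0$. These spaces contain the fundamental invariants in Tanaka's theory \cite{HM,Yam}. By \cite[Theorem B]{ANN}, a complex simple Monge algebra is non-rigid exactly when, up to isomorphism, it is one of
\begin{equation}\label{list}
\begin{gathered}
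A_\ell\{\alpha_1,\alpha_2,\alpha_3\}\ (\ell\ge3),\quad A_\ell\{\alpha_1,\alpha_2\}\ (\ell\ge2),\quad C_\ell\{\alpha_{\ell-1},\alpha_\ell\}\ (\ell\ge3),\\
B_\ell\{\alpha_1,\alpha_2\}\ (\ell\ge2),\quad D_\ell\{\alpha_1,\alpha_2\}\ (\ell\ge4),\quad C_3\{\alpha_1,\alpha_2,\alpha_3\},\\
B_2\{\alpha_2\},\quad B_3\{\alpha_2,\alpha_3\},\quad B_3\{\alpha_1,\alpha_2,\alpha_3\},\quad G_2\{\alpha_1\},\quad G_2\{\alpha_1,\alpha_2\}.
\end{gathered}
\end{equation}

\begin{Definition}
A Monge algebra $\g$ is {\bf primitive} if every non-zero ideal of $\g$ meets $\g_{-1}\setminus\y$. It has {\bf constant coefficients} if some element of $\g_{-1}\setminus\y$ lies in an abelian ideal of $\m$.
\end{Definition}

Every simple Monge algebra is primitive. For $\dim\y\geq2$, primitivity means that every non-zero ideal acts transitively on the space of independent and dependent variables. Constant coefficients means that the standard system has the form $\dot z^\alpha=F^\alpha(\dot y)$, as do all the systems of \cite[Theorem A]{ANN}.

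Here is a source of non-simple examples. Let $\lL=\lL_{-1}\oplus\lL_0\oplus\lL_1$ be a graded semi-simple Lie algebra with no non-zero ideal inside $\lL_0$. Let $V$ be a faithful irreducible $\lL$-module whose component of highest degree is a line, and place that line in degree $-1$. We call
\begin{equation}\label{affine}
\g=V\rtimes(\lL\oplus\F\,\id),\qquad \y=\lL_{-1},
\end{equation}
an {\bf affine} Monge algebra. Over $\mathbb C$, each simple ideal of $\lL$ is $|1|$-graded by one simple root. The highest weight of $V$ is then any combination of the corresponding fundamental weights with positive integer coefficients.

\begin{ThmA}
A primitive Monge algebra is non-rigid if and only if either it is not simple, or it is simple and its complexification appears in \eqref{list}. The non-simple primitive Monge algebras with $\dim\g_{-1}>2$ are exactly the affine algebras \eqref{affine}.
\end{ThmA}

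This is deduced from a result which involves no semi-simple Lie algebra at all.

\begin{ThmB}
A rigid Monge algebra with constant coefficients has depth $3$ or $5$. Both depths occur.
\end{ThmB}

Theorem A says that a rigid primitive Monge algebra is simple. One would like to delete the word ``primitive'', at least for algebras which are the full Tanaka prolongations of their symbols. This is impossible.

\begin{ThmC}
There are uncountably many pairwise non-isomorphic rigid Monge algebras of one and the same dimension, each of which has constant coefficients and depth $5$, is solvable, and is the Tanaka prolongation of its symbol.
\end{ThmC}

Some comments on these theorems and on earlier work follow. First, Theorem A produces non-rigid Monge algebras with Levi factors $\mathfrak e_6$ and $\mathfrak e_7$, which are absent from \eqref{list}. For instance, the 56-dimensional representation of $\mathfrak e_7$ gives an affine algebra of depth 4. In depth at least 4 the non-rigidity of an affine algebra is a property of the symbol alone (see the end of Section 3).

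Secondly, the geometries of type $C_3\{\alpha_2,\alpha_3\}$ were studied further in \cite{AN,Gutt}, and the relation of parabolic geometries to cone structures in \cite{HN}. The affine algebras are among the pseudo-product algebras of Yamaguchi and Yatsui \cite{YY}, who studied their prolongations and cohomology by representation theory. Non-flat structures are known for particular affine algebras. For those attached to subadjoint varieties they come from the symplectic holonomies of \cite{MS}; see \v Cap and Neusser \cite{CN}. The closest recent work is that of Liu \cite{Liu}. It classifies the flag varieties which satisfy a criterion of Hwang and Li \cite{HL} for a cone structure with a characteristic conic connection to admit a torsion-free connection. That criterion does not separate the cohomology of positive weight, and Liu's classification concerns homogeneous cones. The cones in Theorem B are those over arbitrary Euler-symmetric varieties in the sense of Fu and Hwang \cite{FH}.

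Finally, two limitations should be stated. Rigidity is meant in the cohomological sense, and we do not claim that each class constructed below is tangent to a non-flat geometry. Also, we do not classify the imprimitive rigid algebras. Theorem C shows that they have continuous moduli.

Section 2 describes the Monge algebras with constant coefficients and the primitive ones. Section 3 proves Theorem A and the first assertion of Theorem B. Section 4 proves Theorem C and completes the proof of Theorem B.

\section{Monge Algebras}

Put $d=\dim\y$. For any $X\in\g_{-1}\setminus\y$, the map $\ad X:\y\to\g_{-2}$ is onto and hence bijective. Two consequences will be used. An ideal containing $X$ contains every $\g_{-j}$ with $j\ge2$. If $d\ge2$, then $\y$ is the only abelian hyperplane in $\g_{-1}$, and so it is preserved by all derivations of $\m$ of degree 0 (compare \cite[Section 2]{ANN}).

Suppose that $X$ lies in an abelian ideal of $\m$. Then $\A=\F X\oplus\g_{-2}\oplus\dots\oplus\g_{-k}$ is an abelian ideal. It is generated by $X$ as a module over the symmetric algebra $S=S(\y)$. Thus
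\begin{equation}\label{model}
\A=S/I=\A_0\oplus\dots\oplus\A_r,\qquad \m=\A\rtimes\y,\qquad [v,a]=va,
\end{equation}
where $I$ is a graded ideal with $I_0=I_1=0$, $r=k-1$, $X=1$, and $\A_j$ lies in degree $-j-1$. Conversely, every such commutative algebra $\A$ defines a symbol of this kind. Its standard system is
\[
\dot z_j=\frac1{j!}\,\dot y^{\,j},\qquad y\in\A_1,\quad z_j\in\A_j,\quad 2\le j\le r .
\]
Inside $\A$ we identify $\A_1$ with $\y$, although these are different subspaces of $\m$. We write $D$ for the derivation of $\A$ which equals $j$ on $\A_j$. The elements $e^p$, $p\in\y$, span $\A$, so a multilinear map on $\A$ is determined by its values on them.

The next proposition is an instance of the usual dichotomy for primitive actions.

\begin{Proposition}\label{structure}
{\bf [i]} A primitive Monge algebra which is not simple has constant coefficients. If $d\ge2$, it is affine, with $V=\A$.

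\noindent{\bf [ii]} Every algebra \eqref{affine} is a primitive Monge algebra with constant coefficients, and $V=\A$ is absolutely irreducible. An element of $\A$ annihilated by $\y$ lies in $\A_r$.
\end{Proposition}

\begin{proof}
{\bf [i]} All ideals are graded, because $E\in\g$. Every non-zero ideal contains $\g_{-2}$, so if $\g$ is semi-simple then it is simple. Otherwise $\g$ has a minimal ideal $V$ which is abelian. It contains some $X\in\g_{-1}\setminus\y$, so $\g$ has constant coefficients. Also $V\cap\y=0$, since $V$ commutes with $X$.

Let $d\ge2$. Then $[V_0,\y]\subset V\cap\y=0$ and $[V_0,X]=0$. Hence $V_0=0$, and by induction $V_i=0$ for all $i\geq0$. Thus $V=\A$, and $\q=\y\oplus\bigoplus_{i\ge0}\g_i$ is a complementary subalgebra. The kernel of the action of $\q$ on $V$ is an ideal of $\g$, and it vanishes by primitivity. So $\q$ has a faithful irreducible representation and is reductive.

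The center of $\q$ lies in $\g_0$. It preserves $\F X$ and commutes with $\y$, so it acts on $V$ by scalars. It is non-zero because $E$ has non-zero trace on $V$. Hence $\q=\lL\oplus\F\,\id$ with $\lL$ semi-simple. The negative part of $\lL$ is $\y$, and the Killing form shows that $\lL_i=0$ for $i\geq2$. An ideal of $\lL$ inside $\lL_0$ annihilates $X$ and commutes with $\y$, so it acts trivially on $V$ and vanishes.

{\bf [ii]} Let $X$ span the top component of $V$. By the Poincar\'e--Birkhoff--Witt theorem, $V=S(\y)X$. Therefore an endomorphism which commutes with $\y$ and annihilates $X$ is zero. This shows that $\y\to\g_{-2}$ is bijective and verifies condition [ii] in the definition of a Monge algebra. The grading element is that of $\lL$ plus a scalar. Since $V$ is irreducible and is its own centralizer in $\g$, every non-zero ideal contains $V$.

The complexification of $V$ is a sum of graded irreducible modules. One of these contains $X$, and so is the whole space. Finally, a non-zero element of $\A_j$ annihilated by $\y$ generates an $\lL$-submodule contained in $\A_0\oplus\dots\oplus\A_j$, which forces $j=r$.
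\end{proof}

\section{Non-rigid Monge Algebras}

Our conventions for the differential are
\begin{gather*}
\partial f(\xi,\eta)=[\xi,f\eta]-[\eta,f\xi]-f[\xi,\eta],\\
\partial\omega(\xi,\eta,\zeta)=\sum_{\rm cyclic}\bigl([\xi,\omega(\eta,\zeta)]-\omega([\xi,\eta],\zeta)\bigr).
\end{gather*}
We begin with a criterion which applies to every Monge algebra. A scalar 2-form on $\m$ has weight $n$ if it vanishes on $\g_i\times\g_j$ whenever $i+j\neq-n$.

\begin{Proposition}\label{trace}
If $\m$ carries a non-zero closed scalar $2$-form of weight $n>k$, then $\g$ is non-rigid.
\end{Proposition}

\begin{proof}
Since $\g_{-n}=0$, the form is not exact, and so $H^2(\m,\F)_n\ne0$. The trace splits $\F\,\id$ off the $\m$-module $\End\g$. Hence $H^2(\m,\End\g)_n\neq0$.

Filter $\End\g$ by the $\m$-submodules $\{f\mid f(\g_i)=0\text{ for } i<j\}$. The successive quotients are $\g_j^*\otimes\g$, where $\g_j^*$ is a trivial module in degree $-j$. By the long exact sequences,
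\[
H^2(\m,\g_j^*\otimes\g)_n=\g_j^*\otimes H^2(\m,\g)_{n+j}
\]
is non-zero for some $j\ge-k$. The weight $n+j$ is positive.
\end{proof}

For the rest of this section $\g$ has constant coefficients unless stated otherwise, and we use \eqref{model}.

\begin{Corollary}\label{even}
If $k$ is even, or if $d=1$, then $\g$ is non-rigid.
\end{Corollary}

\begin{proof}
Let $k$ be even, so that $r$ is odd. Choose $0\neq N\in\A_r^*$, extend it by zero to $\A$, and put $\bar a=(-1)^Da$. Define $\omega(a,b)=N(\bar ab)$ on $\A$ and $\omega(\y,\m)=0$. This form is skew because $r$ is odd. It is closed because $\omega(va,b)+\omega(a,vb)=0$. It is non-zero and has weight $r+2=k+1$.

If $d=1$, then $\A=\F[v]/(v^{r+1})$. The algebra $\F[v]/(v^{r+2})$ defines a central extension of $\m$, whose cocycle is non-zero and has weight $k+1$.
\end{proof}

In odd depth we construct cocycles directly. Let $T:\A\times\A\to\A$ be a bilinear map such that
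\begin{equation}\label{T}
T(e^p,e^q)=e^{(p+q)/2}\,\psi(q-p),
\end{equation}
where $\psi:\y\to\A$ is an odd polynomial map. Then $T$ is skew, and differentiation gives $vT(a,b)=T(va,b)+T(a,vb)$. Consequently $T$, extended by $T(\y,\m)=0$, is a 2-cocycle. It has weight 1 if $T(\A_i,\A_j)\subset\A_{i+j}$.

\begin{Lemma}\label{exist}
There is a cocycle \eqref{T} of weight $1$ for $\psi(p)=p^5$. There is also one for $\psi(p)=p^2Ap$, where $A$ is any derivation of $\A$ of degree $0$.
\end{Lemma}

\begin{proof}
Put $c_\pm=\frac12\pm\tau$, where $\tau$ is a parameter. The bilinear maps
\[
(a,b)\mapsto (c_-^Da)(c_+^Db),\qquad
(a,b)\mapsto (c_-^Da)(c_+^{D-1}Ab)-(c_-^{D-1}Aa)(c_+^Db)
\]
preserve the total degree in $\A$, and they are polynomial in $\tau$ because $A1=0$. Their values on $(e^p,e^q)$ are
\[
e^{(p+q)/2}e^{\tau(q-p)}\qquad\text{and}\qquad A(q-p)\,e^{(p+q)/2}e^{\tau(q-p)} .
\]
Take the coefficient of $\tau^5/5!$ in the first map and of $\tau^2/2$ in the second.
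\end{proof}

\begin{Lemma}\label{nontrivial}
Suppose that a cocycle \eqref{T} of weight $1$ is a coboundary and that $T(1,\A_2)=0$. Then there is a constant $c$ such that $T(1,a)=c(j-2)a$ for all $a\in\A_j$, $j\ge2$.
\end{Lemma}

\begin{proof}
Write $T=\partial f$ with $f$ of weight 1. For $a\in\A_j$, $j\ge2$, the element $f(a)\in\A_{j-1}$ commutes with $1$. Hence $T(1,a)=\delta a$, where $\delta=\ad f(1)$ is a derivation of $\m$ of degree 0.

Write $\delta 1\equiv\mu 1$ modulo $\y$, and $\delta v\equiv Bv$ modulo $\F 1$, with $B\in\End\y$. Induction on $j$ gives
\[
\delta(p^j)=jp^{j-1}Bp+\mu p^j\qquad(j\ge1).
\]
As $\delta$ vanishes on $\A_2$, we have $2pBp=-\mu p^2$. Therefore $\delta(p^j)=\mu(1-j/2)p^j$ for $j\ge2$.
\end{proof}

\begin{Proposition}\label{odd}
{\bf [i]} If $k\ge6$, then $\g$ is non-rigid.

\noindent{\bf [ii]} If some derivation $A$ of $\A$ of degree $0$ is not a scalar on $\A_3$, then $\g$ is non-rigid.
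\end{Proposition}

\begin{proof}
For $\psi=p^5$, the map $T(1,\cdot)$ is zero on $\A_2$ and $\A_3$ and is multiplication by $120$ on $\A_5\neq0$. For $\psi=p^2Ap$, it is zero on $\A_2$ and equals $2A$ on $\A_3$. By Lemma \ref{nontrivial}, neither cocycle is a coboundary.
\end{proof}

Corollary \ref{even} and Proposition \ref{odd} [i] prove the first assertion of Theorem B.

\begin{proof}[Proof of Theorem A]
The second assertion is Proposition \ref{structure}. For the first, note that rigidity is unchanged by complexification.

Let $\g$ be simple. If $\F=\mathbb R$, then $\g$ is not a complex algebra regarded as real, since $\dim\g_{-1}$ and $\dim\g_{-2}$ have different parities. So its complexification is simple, and \cite[Theorem B]{ANN} applies.

Let $\g$ be primitive and not simple. By Proposition \ref{structure}, Corollary \ref{even} and Proposition \ref{odd}, we may assume that $\g$ is affine, $d\geq2$, and $k=3$ or $5$.

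If $k=3$, define $R:\Lambda^2\A\to\y$ by $R(e^p,e^q)=q-p$, and put $R(\y,\m)=0$. This cochain has weight 2. It is closed because $q-p$ is invariant under simultaneous translation and, since $\A_3=0$,
\[
(q-p)e^t+(t-q)e^p+(p-t)e^q=0 .
\]
As $\A$ is an abelian ideal of $\g$, every coboundary maps $\A\times\A$ into $\A$. So $R$ is not a coboundary.

If $k=5$, we may take $\F=\mathbb C$. Choose a Cartan subalgebra of $\lL$ inside $\lL_0$. Its action on $\y$ extends to an action on $\A$ by derivations of degree 0, and $\y$ has a basis of root vectors with distinct roots. Suppose that these derivations are all scalars on $\A_3$, so that $\A_3$ has a single weight.

If a product of four root vectors is non-zero, then its four subproducts of length three all have that weight. The four factors therefore coincide, and their root is one third of the weight of $\A_3$. Since $d\ge2$, there is a different root vector $u\in\y$, and it satisfies $u\A_3=0$. Let $j\le2$ be maximal with $u\A_j\ne0$. Then $u\A_j\subset\A_{j+1}$ is annihilated by $\y$, contrary to Proposition \ref{structure} [ii]. Hence Proposition \ref{odd} [ii] applies.
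\end{proof}

For $k\geq4$ this proof applies to every Monge algebra with the same symbol as the affine one. If $d\ge2$, this includes the Tanaka prolongation. Indeed, the prolongation is finite dimensional unless $\ad\xi$ has rank at most one on the complexified symbol for some $\xi\neq0$ of degree $-1$ \cite{DR}. That rank is at least $d$ for $\xi\notin\y$, and at least 2 for $\xi\in\y$ by Proposition \ref{structure} [ii].

\section{Rigid Monge Algebras of Depth Five}

Our examples are defined by a sparse quartic form. We make no attempt to keep the number of variables small. Put
\[
d=100^{31},\qquad n_{s\nu}=100^{3(s-1)+\nu}\qquad(1\le s\le10,\ 1\le\nu\le3).
\]
The numbers $1$ and $n_{s\nu}$ satisfy no non-trivial linear relation modulo $d$ with coefficients less than 100 in absolute value. All the combinations below may therefore be compared coefficient by coefficient. The {\bf large part} of such a combination is obtained by deleting its multiple of $1$.

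Let $\y$ have the basis $v_i$, $i\in\mathbb Z/d$, with coordinates $p_i$. For arbitrary non-zero constants $\lambda_{ts}$, define
\begin{equation}\label{Q}
Q=\sum_{t\in\mathbb Z/d}\ \sum_{s=1}^{10}\lambda_{ts}\,(p_t+p_{t+s})\,p_{t+n_{s1}}\,p_{t+n_{s2}}\,p_{t+n_{s3}} .
\end{equation}
Let $S=S(\y)$ act by differentiation, let $I$ be the annihilator of $Q$, and put $\A=S/I$. Then $r=4$. The functional $N(f)=fQ$ on the line $\A_4$ gives perfect pairings $N(ab)$ between $\A_j$ and $\A_{4-j}$.

The five indices in a summand of \eqref{Q} form a {\bf block}. Call $i$ and $j$ {\bf adjacent} if they occur in different linear factors of one summand. This means that $i-j$ lies in one of the sets
\[
\Delta_s=\{\,\pm n_{s\nu},\ \pm(n_{s\nu}-s),\ n_{s\nu}-n_{s\nu'}\mid \nu\ne\nu'\,\}.
\]
Comparing differences shows that two distinct indices lie in at most one block. Let $Z_i$ consist of $i$ and the indices adjacent to it.

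\begin{Lemma}\label{comb}
{\bf [i]} If $l\ne i$, then $l+\Delta_s$ meets $Z_i$ for at most two values of $s$.

\noindent{\bf [ii]} Let $Z$ be $\{i\}$ or $Z_i$, and let $f$ be a function on the complement of $Z$. Suppose that $f(t)=f(t+s)$ whenever $t,t+s\notin Z$ and $t+n_{s1}\notin Z_i$. Then $f$ is constant.

\noindent{\bf [iii]} No five indices are pairwise adjacent.
\end{Lemma}

\begin{proof}
{\bf [i]} If $l+\Delta_s$ meets $Z_i$, then $i-l=\delta-\delta'$, with $\delta\in\Delta_s$ and with $\delta'$ zero or in some $\Delta_{s'}$. If the large part of $i-l$ is non-zero, it involves at most two of the triples $(n_{s1},n_{s2},n_{s3})$, and the $s$-th is among them. If it is zero, then $i-l=\pm s$.

{\bf [ii]} Any ten consecutive residues include at most two elements of $Z_i$. Thus cyclically consecutive elements $t$ and $t'=t+\sigma$ of the complement of $Z$ have $1\leq\sigma\le3$. Each of the conditions
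\[
t+s\notin Z,\qquad t+n_{s1}\notin Z_i,\qquad t'+n_{s-\sigma,1}\notin Z_i
\]
excludes at most two of the seven values $4\le s\le10$. For a remaining value, $f(t)=f(t+s)=f(t')$.

{\bf [iii]} All the differences would lie in a single $\Delta_s$. The large parts of the elements of $\Delta_s$ form a root system of type $A_3$, so we would obtain four roots whose pairwise differences are roots. Their Gram matrix would have 2 on the diagonal and 1 elsewhere. This matrix is non-singular, which is impossible in rank 3.
\end{proof}

If $i,j$ are adjacent, then $v_iv_jQ$ is a non-zero multiple of the product of the other two factors in their summand. Otherwise it is zero. These products, six for each block, involve disjoint sets of monomials. Hence $I_2$ is spanned by
\begin{equation}\label{I2}
v_iv_j\quad(i,j\text{ not adjacent, possibly equal}),\qquad (v_t-v_{t+s})\,v_{t+n_{s\nu}},
\end{equation}
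and the distinct non-zero monomials in $\A_2$ form a basis. For $m=l+n_{s1}-n_{s2}$, the basis element $v_mv_l$ is represented by just one monomial of $S$, and its coefficient in $v_my$ is the coordinate $y_l$ of $y\in\y$. In particular $I_1=0$. By Lemma \ref{comb} [iii], every monomial of degree 5 lies in the ideal generated by $I_2$.

\begin{Lemma}\label{alg}
{\bf [i]} If $y\in\y$ and $v_my\in v_i\A_1+v_j\A_1$ for all $m\notin Z_i\cup Z_j$, then $y\in\langle v_i,v_j\rangle$. Here $i=j$ is allowed.

\noindent{\bf [ii]} If $A\in\End\y$, acting as a derivation of $S$, preserves $I_2$, then $A$ is a scalar. If $N(p^3Ap)=0$ for all $p$, then $A=0$.

\noindent{\bf [iii]} For generic $p\in\y$, multiplication by $p$ is injective on $\A_1$.
\end{Lemma}

\begin{proof}
{\bf [i]} Let $l\neq i,j$. By Lemma \ref{comb} [i], some $m=l+n_{s1}-n_{s2}$ lies outside $Z_i\cup Z_j$. The coefficient of $v_mv_l$ is $y_l$ in $v_my$, and it vanishes on $v_i\A_1+v_j\A_1$.

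{\bf [ii]} For $m\notin Z_j$ we have $v_mAv_j=-v_jAv_m$ in $\A_2$. So $Av_j=\mu_jv_j$ by [i]. The binomials in \eqref{I2} give $\mu_t=\mu_{t+1}$, and $A$ is a scalar. If $N(p^3Ap)=0$, then $N\circ A=0$ on $S_4$. Thus $A$ preserves $I=\{f\mid N(fS)=0\}$, where $N$ is extended by zero to the other degrees. Hence $A$ is a scalar, and this scalar must be zero.

{\bf [iii]} Let $l_1,\dots,l_4$ be the linear factors of a summand, and assume that none vanishes at $p$. If $py=0$, then any two of the ratios $l_a(y)/l_a(p)$ have sum zero. So all four vanish. Every coordinate occurs as such a factor, and therefore $y=0$.
\end{proof}

The next lemma says that $I$ has trivial negative tangents, in the terminology of Jelisiejew \cite{Jel}.

\begin{Lemma}\label{tnt}
Let $h:I\to\A$ be $S$-linear, with $h(I_n)\subset\A_{n-w}$ and $w>0$. If $w\ge2$, then $h=0$. If $w=1$, then $h$ is induced by the derivation $\partial_\eta$ of $S$ which extends some $\eta\in\y^*$.
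\end{Lemma}

\begin{proof}
It suffices to arrange that $h(I_2)=0$. For then $h(S_{4+w})=0$, so $h(f)$ annihilates $\A_{4+w-n}$ for $f\in I_n$, $n\leq 4+w$, and $h(f)=0$ by duality. We use the identity
\begin{equation}\label{syz}
u''h(uu')=u\,h(u''u')\qquad\text{if } uu',\,u''u'\in I_2 .
\end{equation}
For $w\ge3$ there is nothing to prove. For $w=2$, apply \eqref{syz} to each element $uu'$ of \eqref{I2}, choosing $u''$ independent of $u$. This gives $h(uu')=0$.

Let $w=1$. By \eqref{syz} and Lemma \ref{alg} [i], $h(v_iv_j)\in\langle v_i,v_j\rangle$ whenever $v_iv_j\in I_2$. For $j\notin Z_i$, write $h(v_iv_j)=\eta_{ij}v_j+\eta_{ji}v_i$. If $j,m\notin Z_i$ are adjacent, then \eqref{syz} gives $\eta_{ij}=\eta_{im}$. Both $t$ and $t+s$ are adjacent to $t+n_{s1}$, so Lemma \ref{comb} [ii] shows that $\eta_{ij}=\eta_i$ is independent of $j$. After subtracting $\partial_\eta$, where $\eta(v_i)=\eta_i$, we have $h(v_iv_j)=0$ for all $j\notin Z_i$.

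Now let $u=v_t-v_{t+s}$ and $m=t+n_{s\nu}$. By \eqref{syz}, $h(uv_m)$ is annihilated by $v_n$ for $n\notin Z_m$, and also for $n\notin Z_t\cup Z_{t+s}$. It therefore lies in $\langle v_m\rangle\cap\langle v_t,v_{t+s}\rangle=0$. Finally,
\[
v_mh(v_t^2)=v_th(uv_m)+v_mh(v_tv_{t+s})=0 .
\]
Since $h(v_t^2)\in\langle v_t\rangle$ and $v_mv_t\neq0$, we get $h(v_t^2)=0$.
\end{proof}

Define
\[
\lk=\y\oplus\F D\oplus\F\,\id\subset\End\A,\qquad \g=\A\rtimes\lk,\qquad \g_0=\F D\oplus\F\,\id .
\]
Here $[D,v]=v$ and $E=-D-\id$. This is a solvable Monge algebra of depth 5 with constant coefficients.

\begin{Proposition}\label{prol}
The algebra $\g$ is the Tanaka prolongation of $\m$.
\end{Proposition}

\begin{proof}
A derivation $\delta$ of $\m$ of degree 0 preserves $\y$. Write $\delta1=c1+u$ with $u\in\y$. Applying $\delta$ to $[1,\A_1]=0$ gives $u\A_1=0$, so $u=0$. The restriction of $\delta$ to $\y$ preserves $I_2$ and is a scalar by Lemma \ref{alg} [ii]. Hence $\delta\in\g_0$.

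Let $f:\m\to\g$ be a derivation of degree 1, with $f(v)=\alpha(v)D+\beta(v)\id$. From $[v,v']=0$ we obtain $\alpha=0$. Then $f([v,[v,1]])=2\beta(v)[v,1]$, and $v_i^2=0$ gives $\beta=0$. It follows that $f(\A_j)=0$ for $j\geq2$. Applying $f$ to $[1,\A_j]=0$ shows that $f(1)\in\g_0$ annihilates $\A_2$ and $\A_3$, so $f(1)=0$. Thus the first prolongation vanishes, and with it all higher ones.
\end{proof}

\begin{Proposition}\label{rigid}
The algebra $\g$ is rigid.
\end{Proposition}

\begin{proof}
The action of $\id\in\g_0$ splits the cochain complex. We may therefore assume that a cocycle $\omega$ of weight $w>0$ has components of just one of the following four types:
\[
\begin{array}{ll}
{\bf I}:\ \Lambda^2\y\to\A, & {\bf II}:\ \Lambda^2\y\to\lk,\quad \y\otimes\A\to\A,\\[2pt]
{\bf III}:\ \y\otimes\A\to\lk,\quad\Lambda^2\A\to\A,\qquad & {\bf IV}:\ \Lambda^2\A\to\lk .
\end{array}
\]

\noindent{\bf Type I.} Positivity of the weight forces $\omega(v,v')=\sigma(v,v')1$. The cocycle condition reads $\sum_{\rm cyclic}\sigma(v,v')v''=0$. As $d\ge3$, this gives $\sigma=0$.

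\medskip\noindent{\bf Type II.} Put $C(v,v')=\omega(v,v')$ and $\beta(v)a=\omega(v,a)$. The cocycle conditions are
\begin{equation}\label{II}
C(v,v')=[v,\beta(v')]-[v',\beta(v)],\qquad \sum_{\rm cyclic}[v,C(v',v'')]=0 .
\end{equation}
We first reduce to $C=0$. For $w\ge3$ this holds by degree. For $w=2$, the values of $C$ lie in $\g_0$. The second equation removes their $D$-component, as in Type I, and the trace of the first removes their $\id$-component.

For $w=1$, the values of $C$ lie in $\y$ and $\beta(v)$ preserves degrees. The first equation gives
\begin{equation}\label{star}
C(v,v')\,y\in v\A_1+v'\A_1\qquad\text{if } y\in\A_1\text{ and } vy=v'y=0 .
\end{equation}
By Lemma \ref{alg} [i], we have $C(v_i,v_j)=\gamma_{ij}v_j-\gamma_{ji}v_i$ for $i\ne j$. Suppose that $m=t+n_{s1}\notin Z_i$, and apply \eqref{star} with $v=v_i$, $v'=v_t-v_{t+s}$ and $y=v_m$. The left side is $(\gamma_{it}-\gamma_{i,t+s})v_tv_m$, while the coefficient of $v_tv_m$ vanishes on the right side. By Lemma \ref{comb} [ii], $\gamma_{ij}=\gamma_i$ is independent of $j$. Subtracting the coboundary of the map $v_i\mapsto\gamma_iD$ makes $C=0$.

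Now the operators $v+\epsilon\beta(v)$ commute modulo $\epsilon^2$. For $f\in S$, let $B(f)\in\A$ be the coefficient of $\epsilon$ in $f(v+\epsilon\beta(v))1$. Then
\[
B(vf)=vB(f)+\beta(v)f .
\]
So $B|_I$ is $S$-linear of degree $-w$. The coboundary of $v\mapsto\eta(v)\id$ has $C=0$ and $B=\partial_\eta$. By Lemma \ref{tnt}, we may thus assume that $B(I)=0$. Then $B$ descends to $\End\A$ and $\beta(v)=[B,v]$, which says that $\omega=-\partial B$.

\medskip\noindent{\bf Type III.} Call a polynomial map on $\y$ {\bf admissible} if it has the form $p\mapsto L(e^p)$ with $L$ linear on $\A$. Maps of degree at most 1 are admissible. A homogeneous admissible map of degree $n$ has the form $L(p^n)$, and it vanishes if $n\ge5$.

Put $\Gamma_v(p)=\omega(v,e^p)$ and $T(p,q)=\omega(e^p,e^q)$. For a polynomial map $f:\y\to\lk$, let
\[
\nabla_vf=[v,f]-\partial_vf=-e^p\,\partial_v(e^{-p}fe^p)\,e^{-p},
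\]
where $\partial_v$ is the directional derivative. The cocycle conditions are
\[
\nabla_v\Gamma_{v'}=\nabla_{v'}\Gamma_v,\qquad
vT-(\partial^p_v+\partial^q_v)T=\Gamma_v(p)e^q-\Gamma_v(q)e^p .
\]
By the Poincar\'e lemma, $\Gamma_v=\nabla_v\Lambda$ for a unique polynomial map $\Lambda:\y\to\lk$ with $\Lambda(0)=0$. The second equation then gives
\begin{equation}\label{III}
T(p,q)=\Lambda(p)e^q-\Lambda(q)e^p+e^{(p+q)/2}\psi(q-p),
\end{equation}
where $\psi$ is an odd polynomial map.

Suppose that $\psi=0$. Then \eqref{III} shows that $\Lambda(p)e^q$ is admissible in $p$ for every $q$. Hence $\Lambda(p)=f(e^p)$ for a linear map $f:\A\to\lk$, and $\omega=\partial f$. So it suffices to remove $\psi$.

Put $\phi(p)=e^{p/2}\psi(p)=T(0,p)+\Lambda(p)1$. The components $\phi_j$ and $\psi_j$ in $\A_j$ are homogeneous of degree $j+w-1$, so $\psi_j=0$ unless $j\equiv w\pmod2$. Since $\Lambda(p)1\in\A_0\oplus\A_1$, the components $\phi_2,\phi_3,\phi_4$ are admissible. We treat three cases.

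\smallskip
{\it The case $w=1$.} Here $\Lambda$ is linear, hence admissible, and we may subtract a coboundary to make it zero. The maps $\A\to\lk$ given by $e^p\mapsto\id$ and $e^p\mapsto D-p$ have coboundaries with $\Lambda=0$ and with $\psi$ equal to $p+p^3/24$ and $2p+p^3/4$, respectively. Thus $\psi=p$ and $\psi=p^3$ both come from coboundaries.

Write $\psi_1=Ap$. As $\phi_2=\frac12pAp$ is admissible, $A$ preserves $I_2$ and is a scalar. We may therefore assume that $\psi=\psi_3=\phi_3=L(p^3)$ with $L\in\End\A_3$. Admissibility of $\phi_4=\frac12pL(p^3)$ gives $pL(p^3)=cp^4$ for a constant $c$. Let $A'\in\End\y$ be the adjoint of $L-c$ with respect to $N$. Then $N(p^3A'p)=0$, and Lemma \ref{alg} [ii] gives $L=c$. So $\omega$ is a coboundary.

\smallskip
{\it The case of even $w$.} Here $\psi=\psi_0+\psi_2+\psi_4$, and $\phi_4=0$ by degree. Expanding $e^{p/2}\psi$ gives
\begin{equation}\label{evenw}
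\phi_2=\psi_2+\tfrac18p^2\psi_0,\qquad 24\,\phi_3=12\,p\,\phi_2-p^3\psi_0 .
\end{equation}
It is enough to show that $\psi_0=\phi_2=0$, for then $\psi_2=0$ and $\psi_4=\phi_4=0$. If $w\ge4$, then $\phi_2=\phi_3=0$ by degree, and \eqref{evenw} gives $\psi_0=0$.

If $w=2$, write $\psi_0=\eta(p)$, $\phi_2=L(p^3)$ and $\phi_3=N(p^4)\sigma$, where $\eta\in\y^*$, $L:\A_3\to\A_2$ and $\sigma\in\A_3$. Let $L':\A_2\to\A_1$ be the adjoint of $L$. Multiplying the second equation in \eqref{evenw} by $v\in\y$ and applying $N$, we find that $N(p^3A_vp)=0$, where
\[
A_vp=12L'(vp)-24N(v\sigma)\,p-\eta(p)\,v .
\]
By Lemma \ref{alg} [ii], $A_v=0$. Taking $v=v_i$ and $p=v_j$ with $j\notin Z_i$ gives $N(v_i\sigma)=\eta(v_j)=0$. Hence $\sigma=0$ and $\eta=0$, and then $L=0$.

\smallskip
{\it The case of odd $w\ge3$.} Here $\psi=\psi_1+\psi_3$ and $\phi_2=\frac12p\psi_1$. By degree,
\[
\phi_3=\psi_3+\tfrac18p^2\psi_1=0,\qquad \phi_4=\tfrac12p\psi_3+\tfrac1{48}p^3\psi_1=0 .
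\]
Thus $p^3\psi_1=0$, that is, $p^2\phi_2=0$. If $w\ge5$, then $\phi_2=0$ by degree. If $w=3$, then $\phi_2=N(p^4)\sigma$ with $\sigma\in\A_2$. So $p^2\sigma=0$ for all $p$, and $\sigma=0$ by duality. In either case $p\psi_1=0$. Lemma \ref{alg} [iii] gives $\psi_1=0$, and then $\psi_3=0$.

\medskip\noindent{\bf Type IV.} The cocycle condition includes $\sum_{\rm cyclic}\omega(a,b)c=0$ for $a,b,c\in\A$. Choose $p,q$ so that $t=q-p$ satisfies $t^3\ne0$, and put $\kappa=\omega(e^p,e^q)$. The image of $\kappa$ lies in
\[
U=\lk e^p+\lk e^q=e^p\bigl(\A_{\le1}+e^t\A_{\le1}\bigr),\qquad \A_{\le1}=\A_0\oplus\A_1 .
\]
If $e^t(c+u)$, with $c\in\F$ and $u\in\A_1$, has zero components in degrees 2 and 3, then $\frac12ct^2+tu=0$ and $\frac16ct^3+\frac12t^2u=0$. This forces $c=0$ and $tu=0$, so the component of degree 4 vanishes too. Hence $U\cap\A_4=0$.

Write $\kappa=v+\alpha D+\beta\,\id$. From $\kappa\A_4\subset U$ we get $4\alpha+\beta=0$. If $\alpha\neq0$, then $\kappa$ has rank $\dim\A-1>2d+2\ge\dim U$, which is impossible. So $\kappa=v$, and $v\A_3\subset U$ gives $v=0$. The pairs $(p,q)$ considered are dense, and therefore $\omega=0$.
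\end{proof}

\begin{proof}[Proof of Theorems B and C]
By Propositions \ref{prol} and \ref{rigid}, every choice of $\lambda=(\lambda_{ts})$ gives an algebra with the properties listed in Theorem C. These algebras all have dimension $63d+4$.

A graded isomorphism between two of them restricts to an element of $GL(\y)$ which carries one ideal $I$ to the other. By \eqref{I2}, the space $I_2$ does not depend on $\lambda$. By Lemma \ref{alg} [ii], its stabilizer is an algebraic group which is finite modulo scalars. Since $I_4$ determines $Q$ up to a factor, each isomorphism class contains only finitely many of the points $[\lambda]\in\mathbb P^{10d-1}$. This proves Theorem C and shows that depth 5 occurs in Theorem B.

For depth 3, take $A_5\{\alpha_2,\alpha_3,\alpha_4\}$. This is a Monge algebra by \cite[Section 2]{ANN}. It has constant coefficients, because the root $\alpha_3$ alone defines a $|1|$-grading, and it is rigid because it does not appear in \eqref{list}.
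\end{proof}

\end{document}
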